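# A short proof of Hanselman's theorem on cosmetic surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman proved that truly cosmetic surgeries on a nontrivial knot in $S^3$ have slopes $\pm2$ or $\pm1/q$. In the first case the knot has genus two. In the second, $q$ is determined by knot Floer homology and is bounded in terms of genus and thickness. We give a short algebraic proof of the full statement. One identity of Poincaré polynomials gives both the formula and the bound for $q$. One weighted sum of correction terms shows that a cosmetic slope $p/q$ satisfies $(p^2-1)/6\le p^2/8$. The equality case gives the statement about $\pm2$.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$ and write $\cong$ between manifolds for orientation-preserving diffeomorphism. For a knot $K\subset S^3$, let $g$ be its genus and $\bar K$ its mirror. The thickness $th(K)$ is the difference between the largest and smallest values of $\delta=M-A$ on $\widehat{HFK}(K)$, where $M$ and $A$ are the Maslov and Alexander gradings.

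Hanselman's invariant $n_s$ counts the vertical segments at height $s$ in the immersed curve of $K$. For the knots in the theorem below, it equals $\dim H_*(\widehat A_s)-1$, where $\widehat A_s$ is the usual large surgery complex (see §2.3).

**Theorem** (Hanselman [Ha, Theorem 2]). *Let $K\subset S^3$ be a nontrivial knot with $S^3_r(K)\cong S^3_{r'}(K)$ and $r\ne r'$.*

*(i) The pair $\{r,r'\}$ is either $\{\pm2\}$ or $\{\pm1/q\}$, where*
$$q=\frac{n_0+2\sum_{s\ge1}n_s}{4\sum_{s\ge1}s^2n_s}.$$

*(ii) If the pair is $\{\pm2\}$, then $g=2$ and $n_0=2n_1$.*

*(iii) If the pair is $\{\pm1/q\}$, then $g\ge2$ and*
$$q\le\frac{th(K)+2g}{2g(g-1)}.$$

### Previous work

After work of Boyer–Lines [BL], Ozsváth–Szabó [OS4], Wang [Wa] and Wu [Wu1], Ni and Wu [NW] proved that $r'=-r$. Their result leaves infinitely many possible numerators. It is the starting point of Hanselman's proof and of ours.

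Daemi, Lidman and Miller Eismeier [DLM] later excluded the slopes $\pm1/q$ using filtered instanton homology. A 2026 preprint of OpenAI [OA] announces the exclusion of $\pm2$, and hence the cosmetic surgery conjecture in $S^3$. Both rely on Hanselman's theorem for the reduction to these slopes, and we use neither. I know of no earlier proof of the theorem other than Hanselman's.

### What is new

The contribution is the proof, which simplifies [Ha] in three ways.

1. **All slopes are treated at once.** In [Ha], slopes greater than one and less than one are handled separately. The argument sorts Spin$^c$ structures by rank, tracks how a diffeomorphism permutes them, and applies a congruence for correction terms. Genus two needs a further analysis of five types of Spin$^c$ structure. We replace this by the single inequality (10) and its equality case.

2. **The formula and the bound for $q$ come from one identity.** Evaluating (6) at $t=1$ gives the formula. Comparing its extreme exponents gives the bound.

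3. **Less machinery is needed.** We do not use gradings on immersed curves, their comparison with the mapping cone, or Hom's splitting theorem [Ho2]. One short exact sequence gives the splitting we need, the passage to negative slopes, and the link with thickness. Curves appear only in §2.3, to translate the definition of $n_s$.

The idea of comparing gradings relative to the correction terms is Hanselman's, and (6) is a generating-function form of his comparison. No result of [Ha] is used.

## 2. Standard inputs

### 2.1. The knot complex

Let $C=CFK^\infty(K)$, with filtration coordinates $(i,j)$ [OS2, Ra]. We use a reduced model. Thus the part of $C$ at $(i,j)$ is a copy of $\widehat{HFK}(K,j-i)$, and the translate of a generator $x$ to $(i,j)$ has degree
$$M(x)+2i=\delta(x)+i+j. \tag{1}$$
The map $U$ translates by $(-1,-1)$ and has degree $-2$.

Exchanging $i$ and $j$ preserves the graded filtered homotopy type of $C$. The complex of $\bar K$ is the dual of $C$, with positions and degrees negated. The largest Alexander grading in $\widehat{HFK}(K)$ is $g$ [OS3].

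Put
$$\widehat A_s=C\{\max(i,j-s)=0\},\qquad H_s=H_*(\widehat A_s).$$
The chain maps $v:\widehat A_s\to C\{i=0\}$ and $h:\widehat A_s\to C\{j=s\}$ are the identity on common generators and zero on the others. Their targets have homology $\mathbb F$, in degrees $0$ and $2s$ respectively. We obtain a graded map
$$f_s=(v_*,h_*):H_s\longrightarrow\mathbb F^2 .$$
The invariant $\nu(K)$ is the least $s$ for which $v_*\ne0$. A bar on any of these objects refers to $\bar K$.

### 2.2. Surgery

Fix coprime $p,q>0$. Let $L(p,q)$ be $p/q$ surgery on the unknot, with the standard labelling of Spin$^c$ structures by $\mathbb Z/p$. For $k\in\mathbb Z$ put
$$s(k)=\lfloor k/q\rfloor,\qquad d_k=d(L(p,q),\,k\bmod p).$$
Define integers $e_k$ by
$$e_0=\dots=e_{p-1}=0,\qquad e_{k+p}=e_k+s(k). \tag{2}$$
We use the following three published results.

**(A) The rational surgery formula** ([OS4, Theorem 1.1 and §7.2], hat version; see also [NW, §2.1]). *For $i\in\mathbb Z/p$, the graded vector space $\widehat{HF}(S^3_{p/q}(K),i)$ is the homology of the two-term complex*
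$$\bigoplus_{k\equiv i\ (p)}H_{s(k)}\longrightarrow\bigoplus_{k\equiv i\ (p)}\mathbb F\,b_k .$$
*An element $x$ of the $k$-th summand maps to $v_*(x)b_k+h_*(x)b_{k+p}$. The grading of that summand is raised by $d_k+2e_k$, and $b_k$ has degree $d_k+2e_k-1$.*

Here we have passed to homology in each summand of the mapping cone, as we may over a field. The shifts are the usual ones: they make the differential have degree $-1$, and they put the generator for the unknot in degree $d_i$.

**(B) Correction terms of lens spaces** ([OS1, Proposition 4.8]; for the labelling, see [Wu2, §4] and [NZ, §2]). *For $0\le k<p+q$,*
$$d(L(p,q),k)+d(L(q,p),k)=\frac{(2k+1-p-q)^2}{4pq}-\frac14 .$$

Subtracting the formulas for $k+q$ and $k$ gives the only consequence we need, which also appears in [LL]:
$$p\,(d_{k+q}-d_k)=2k+1-p\qquad(0\le k<p). \tag{3}$$

**(C) The Ni–Wu theorem** ([NW, Theorem 1.2, its proof in §4, and Proposition 3.11]). *Under the hypothesis of the Theorem, $\{r,r'\}=\{\pm p/q\}$ for some coprime $p,q>0$. Moreover, $\tau(K)=\nu(K)=\nu(\bar K)=0$, and*
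$$d(S^3_{p/q}(K),i)=d(S^3_{p/q}(\bar K),i)=d_i\quad\text{for all } i.$$

We also use that reversing the orientation of a rational homology sphere negates its correction terms and the degrees in its $\widehat{HF}$.

### 2.3. The numbers $n_s$

This paragraph only translates a definition. The condition $\tau(K)=\nu(K)=\nu(\bar K)=0$ says that Hom's invariant $\varepsilon(K)$ vanishes [Ho1]. The immersed curve of $K$, pulled tight, then consists of a horizontal circle together with vertical segments [HRW2, §4]. By definition, $n_s$ of these segments are at height $s$.

By the pairing theorem [HRW1, HRW2], $\dim\widehat{HF}(S^3_m(K),s)$ counts the intersections of this tight curve with a line of slope $m$ crossing the column of punctures at height $s$. For large $m$, the line meets the horizontal circle once, meets each vertical segment at height $s$ once, and meets nothing else. For large $m$ this Floer group is also $H_s$ [OS2, Ra]. Hence
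$$n_s=\dim H_s-1 .$$

## 3. A lemma on the knot complex

Let $R_s=\ker f_s$, and let $P_s(t)=\sum_m\dim (R_s)_m\,t^m$ be its Poincaré polynomial. The *span* of a nonzero Laurent polynomial is its largest exponent minus its smallest.

**Lemma.** *Let $K$ be nontrivial, with $\nu(K)=\nu(\bar K)=0$.*

*(a) The image of $f_s$ is spanned by $(1,0)$ if $s>0$, by $(1,1)$ if $s=0$, and by $(0,1)$ if $s<0$. In particular, $P_s(1)=n_s$.*

*(b) We have $P_{-s}(t)=t^{-2s}P_s(t)$ and $\bar P_s(t^{-1})=t^{1-2s}P_s(t)$. In particular, $n_{-s}=n_s$.*

*(c) The exponents of $P_0$ lie in an interval of length $th(K)+1$.*

*(d) We have $P_s=0$ for $|s|\ge g$, while $P_{g-1}$ is nonzero and has span at least $1$.*

*Proof.* Exchanging $i$ and $j$ and then applying $U^s$ gives an isomorphism $H_s\to H_{-s}$ of degree $-2s$ that exchanges $v_*$ and $h_*$. This proves the first formula in (b).

Since $\nu(K)=0$, the homology of $C\{i=0\}$ is generated by a cycle in $C\{i=0,\ j\le0\}$. The latter is a subcomplex of $\widehat A_s$ for every $s>0$. So $v_*\ne0$ for all $s\ge0$, and by symmetry $h_*\ne0$ for all $s\le0$. The same holds for $\bar K$.

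Now consider the sequence of chain complexes
$$0\to\widehat A_s\xrightarrow{(v,h)}C\{i=0\}\oplus C\{j=s\}\longrightarrow C\{\min(i,j-s)=0\}\to0 .$$
On each summand, the second map is again the identity on common generators and zero on the others. The sequence is exact, as one checks generator by generator. At the corner $(0,s)$ it is the diagonal $\mathbb F\to\mathbb F^2$ followed by the sum. Any other generator on the two lines occurs once in the middle term and in exactly one outer term.

The last complex, which also appears in [Ho1], is dual to $\widehat A_{-s}(\bar K)$. The map onto it is dual to $(\bar v,\bar h)$. So we have an exact sequence
$$H_s\xrightarrow{\ f_s\ }\mathbb F^2\xrightarrow{\ \bar f_{-s}^{\,*}\ }\bar H_{-s}^{\,*}\xrightarrow{\ \partial\ }H_s\xrightarrow{\ f_s\ }\mathbb F^2 ,$$
where $\partial$ has degree $-1$.

(a) By exactness, the ranks of $f_s$ and $\bar f_{-s}$ sum to $2$. Both maps are nonzero, so both have rank one. For $s=0$, both coordinates of $f_s$ are nonzero, so the image is spanned by $(1,1)$. For $s\ne0$, the two coordinates of $\mathbb F^2$ have different degrees, so the image is a coordinate axis. The nonvanishing of $v_*$ or $h_*$ determines which one.

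(b) The map $\partial$ identifies $\operatorname{coker}\bar f_{-s}^{\,*}=\bar R_{-s}^{\,*}$ with $R_s$, lowering degrees by one. Using the first formula in (b) for $\bar K$, we get
$$P_s(t)=t^{-1}\bar P_{-s}(t^{-1})=t^{2s-1}\bar P_s(t^{-1}).$$

(c) Let $\delta_-$ and $\delta_+$ be the smallest and largest $\delta$-gradings of $K$. Every generator of $\widehat A_0$ has $i+j\le0$. By (1), the exponents of $P_0$ are at most $\delta_+$. Likewise, those of $\bar P_0$ are at most $-\delta_-$. By (b), the exponents of $P_0$ therefore lie in $[\delta_--1,\ \delta_+]$.

(d) By (b) we may take $s\ge0$. Then $v_*$ is onto with kernel $R_s$, by (a). So $R_s$ is the homology of the cone of $v$, up to a shift in degree.

The map $U$ acts injectively on both terms of the inclusion $C\{i\le0,\ j\le s\}\subset C\{i\le0\}$, and $v$ is the induced map on the cokernels of $U$. The inclusion and $U$ thus form a commutative square of injective chain maps. Its total complex can be computed by taking cokernels in either direction. Hence the cone of $v$ has the same homology as the cone of $U$ acting on
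$$Q=C\{i\le0,\ j>s\}.$$
If $s\ge g$, then $Q=0$. If $s=g-1$, then $Q=\widehat{HFK}(K,g)\neq0$, with zero differential and $U=0$. So $R_{g-1}$ consists of two copies of $\widehat{HFK}(K,g)$ whose gradings differ by one. ∎

## 4. Proof of the Theorem

By (C), the slopes are $\pm p/q$ and the Lemma applies to both $K$ and $\bar K$. Put
$$Y_+=S^3_{p/q}(K),\qquad Y_-=S^3_{-p/q}(K)=-S^3_{p/q}(\bar K).$$
Label the Spin$^c$ structures of $Y_-$ by those of $S^3_{p/q}(\bar K)$. Then (C) gives $d(Y_\pm,i)=\pm d_i$.

### Step 1. A polynomial identity

Write $H_s=\mathbb F a_s\oplus R_s$ with $a_s$ homogeneous. The differential in (A) vanishes on each $R_{s(k)}$. By Lemma (a), the elements $a_{s(k)}$ and $b_k$ span a copy of the complex for the unknot, whose homology is $\mathbb F$ in degree $d_i$. (Compare the descriptions of $HF^+$ in [NW, §5] and [Ga].) So the Poincaré polynomial of $\widehat{HF}(Y_+,i)$ is
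$$\mathcal P(Y_+,i)=t^{d_i}\Big(1+\sum_{k\equiv i\ (p)}t^{2e_k}P_{s(k)}(t)\Big). \tag{4}$$
Apply this to $\bar K$ and replace $t$ by $t^{-1}$. Lemma (b) and (2) give
$$\mathcal P(Y_-,i)=t^{-d_i}\Big(1+\sum_{k\equiv i\ (p)}t^{1-2e_{k+p}}P_{s(k)}(t)\Big). \tag{5}$$
These sums are finite by Lemma (d).

The polynomial $\sum_{\mathfrak s}t^{-d(Y,\mathfrak s)}\mathcal P(Y,\mathfrak s)$, summed over all Spin$^c$ structures, is an invariant of the oriented manifold $Y$. Since $Y_+\cong Y_-$,
$$\sum_{k\in\mathbb Z}\big(t^{2e_k}-t^{1-2e_{k+p}}\big)P_{s(k)}(t)=0 .$$

By (2), we have $e_k=0$ for $0\le k<p+q$. So each of the $q$ terms with $s(k)=0$ equals $(1-t)P_0(t)$.

Also $e_k\ge0$ for all $k$, because a step of size $p$ away from $[0,p)$, in either direction, never decreases $e$. Since $e_{k+p}-e_k=s(k)$, it follows that
$$\ell_k:=2e_k+2e_{k+p}-1\ \ge\ 2|s(k)|-1 .$$
In particular, $\ell_k\ge1$ when $s(k)\ne0$. Dividing by $t-1$, we obtain
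$$\boxed{\,q\,P_0(t)=\sum_{k:\ s(k)\ne0}t^{1-2e_{k+p}}\,\big(1+t+\dots+t^{\ell_k-1}\big)\,P_{s(k)}(t).\,} \tag{6}$$
Every summand on the right has nonnegative coefficients.

If $g=1$, Lemma (d) makes the right side of (6) zero and the left side nonzero. So $g\ge2$, and
$$N:=\sum_{s\ne0}n_s\ \ge\ n_{g-1}>0 .$$
Setting $t=1$ in (6) gives
$$q\,n_0=\sum_{k:\ s(k)\ne0}\ell_k\,n_{s(k)}\ \ge\ qN. \tag{7}$$

### Step 2. The numerator is at most two

The sums $\sum_{\mathfrak s}d(Y,\mathfrak s)$ and $\sum_{\mathfrak s}d(Y,\mathfrak s)\big(\dim\widehat{HF}(Y,\mathfrak s)-1\big)$ are also invariants of the oriented manifold $Y$. By (4) and (5), the groups $\widehat{HF}(Y_\pm,i)$ have equal dimension, while $d(Y_\pm,i)=\pm d_i$. So each invariant takes opposite values on $Y_+$ and $Y_-$, and must vanish.

Put $W(x)=d_x+d_{x+1}+\dots+d_{x+q-1}$. The two vanishing statements read
$$\sum_{i=0}^{p-1}d_i=0,\qquad \sum_{k\in\mathbb Z}d_k\,n_{s(k)}=\sum_{s\in\mathbb Z}n_s\,W(sq)=0. \tag{8}$$

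Let $\beta$ be the $p$-periodic function on $\mathbb Z$ with $\beta(x)=x(p-x)$ for $0\le x\le p$. For $0\le x<p$, equation (3) gives
$$p\big(W(x+1)-W(x)\big)=2x+1-p=\beta(x)-\beta(x+1).$$
So the $p$-periodic function $pW+\beta$ is constant. Over a period, $W$ has mean $0$ by the first equation in (8), and $\beta$ has mean $(p^2-1)/6$. Hence
$$pW(x)=\frac{p^2-1}{6}-\beta(x). \tag{9}$$

Substitute (9) into the second equation in (8). We have $\beta(0)=0$ and $\beta\le p^2/4$, and (7) gives $N\le n_0$. Therefore
$$\boxed{\,\frac{p^2-1}{6}\,(n_0+N)=\sum_{s\ne0}n_s\,\beta(sq)\ \le\ \frac{p^2}{4}\,N\ \le\ \frac{p^2}{8}\,(n_0+N).\,} \tag{10}$$
As $n_0+N>0$, this forces $p^2\le4$.

### Step 3. The case $p=2$

The two ends of (10) are now equal, so $n_0=N$. Thus equality holds in (7), which means that $\ell_k=1$ whenever $s(k)\ne0$ and $n_{s(k)}\ne0$.

Since $n_{g-1}\ne0$ and $\ell_k\ge2|s(k)|-1$, we get $g=2$. Hence $n_0=N=2n_1$.

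Suppose $q\ge3$, and take $k=q+2$. Then $s(k)=1$ and $e_k=e_q+1\ge1$, so $e_{k+2}\ge2$ and $\ell_k\geq5$. This contradicts $\ell_k=1$. As $q$ is odd, $q=1$, and the slopes are $\pm2$. This proves (ii), as well as (i) when $p=2$.

### Step 4. The case $p=1$

By (2), the numbers $e_k$ for $sq\le k\le(s+1)q$ form an arithmetic progression with difference $s$. Hence $e_{sq}=qs(s-1)/2$ for every $s\in\mathbb Z$, and
$$\sum_{k:\ s(k)=s}\ell_k=2q\,\big(e_{sq}+e_{(s+1)q}\big)-q=2q^2s^2-q .$$
The equality in (7) becomes $n_0=\sum_{s\ne0}(2qs^2-1)n_s$. Since $n_{-s}=n_s$, this says
$$n_0+2\sum_{s\ge1}n_s=4q\sum_{s\ge1}s^2n_s ,$$
which completes the proof of (i).

Finally, take $k=gq-1$. Then $s(k)=g-1\ge1$, $e_{k+1}=qg(g-1)/2$ and $e_k=e_{k+1}-(g-1)$. So
$$\ell_k=2qg(g-1)-2g+1 .$$
By Lemma (d), the $k$-th summand of (6) has span at least $(\ell_k-1)+1=\ell_k$. Nothing cancels in (6), so $P_0$ also has span at least $\ell_k$. By Lemma (c),
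$$2qg(g-1)-2g+1\le th(K)+1 .$$
This is (iii), and the Theorem is proved. ∎

**Example.** The thin knot $9_{44}$ has $P_1=1+t$ and $P_0=2+2t^{-1}$. For both $p/q=1$ and $p/q=2$, identity (6) reads $P_0=2t^{-1}P_1$, which holds. This agrees with the computation in [Ha, §5] that $\widehat{HF}$ distinguishes neither the $\pm1$ surgeries nor the $\pm2$ surgeries on this knot.
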